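\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sing}{\mathrm{Sing}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Closed transversals of foliations by curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The structural stability of the Jouanolou foliations on $\PP^2$ rests on a compact surface transverse to the leaves. Gehlawat asked whether this mechanism, due to Alvarez and Deroin, has an analogue for foliations by curves on $\PP^n$ with $n>2$. We show that on $\PP^3$ it has none, for any foliation of degree $d\geq 2$: every closed transversal is homologous to zero, and every potential has a degenerate critical point along the leaves. For $n\geq 4$ we obtain a partial answer. If the critical manifold required by the mechanism exists, then it is not K\"ahler, and the associated Julia set is not transversely a Cantor set. The main step is an estimate for the Hodge numbers of a closed transversal.
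\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

There are open sets of holomorphic foliations by curves on $\PP^n$ whose leaves are dense and whose dynamics is rigid, see \cite{LR}. At the opposite extreme, Alvarez and Deroin \cite{AD} proved that the Jouanolou foliation of degree $2$ on $\PP^2$ is \emph{structurally stable}, that is, topologically conjugate to all nearby foliations. Gehlawat \cite{G} has recently extended their theorem to every degree $d\geq2$. In \cite[Problem 10.4]{G} he asks whether there is an analogue of the Alvarez--Deroin mechanism for one-dimensional foliations on $\PP^n$, $n>2$. We begin by recalling what this mechanism is.

Let $\F$ be the foliation on $\PP^n$ induced by a homogeneous vector field $V$ of degree $d$ on $\CC^{n+1}$ which vanishes only at the origin. A \emph{potential} is a positive $C^2$ function $\rho$ on $\CC^{n+1}\setminus\{0\}$ such that $\rho(\lambda z)=|\lambda|^p\rho(z)$ for some $p>0$. The gradient of $-\log\rho$ along the integral curves of $V$, taken in a suitable metric, descends to a real vector field tangent to $\F$. The pair $(V,\rho)$ has \emph{property $P_B$} if all critical points of $\rho$ along the integral curves are non-degenerate minima. It has \emph{property $P_S$} if the singularities of $\F$ are hyperbolic and are sources of this real vector field, see \cite[Section 3]{G}.

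On $\PP^2$ these two properties are the basis of the proof of stability. Property $P_B$ makes the critical set a compact Riemann surface $B$ transverse to $\F$, of genus $d(d+1)/2$ for the Jouanolou foliation. Its basin of attraction is the Fatou set, which is a disc bundle over $B$. The complement is the Julia set, which according to a conjecture of Deroin is transversely a Cantor set, see \cite[Section 10]{G}.

In any dimension, a compact submanifold of real codimension two transverse to $\F$ is a complex manifold. We call it a \emph{closed transversal}. For linear vector fields this is the construction of L\'opez de Medrano and Verjovsky \cite{LV}. Bogomolov's problem of realizing complex manifolds as transversals of algebraic foliations is discussed in \cite{DG}. Our approach to Gehlawat's problem is to study the complex geometry that the embedding in $\PP^n$ forces on $B$.

In Section \ref{sec2} we collect the basic properties of closed transversals and compute the homology class of the critical set of a potential.

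Section \ref{sec3} concerns transversals $B$ which are not homologous to zero. Working in homogeneous coordinates, we show that for $n\geq 3$ every section of $\OO_{\PP^n}(k)$ defined near $B$ is a polynomial. As a consequence $B$ has no holomorphic $1$-forms, while each non-zero polynomial of degree $d-1$ gives a non-zero class in $H^1(B,\OO_B)$. On a compact surface these two spaces differ in dimension by at most one.

In Section \ref{sec4} we draw the conclusions. The first of them answers the problem negatively on $\PP^3$, with no assumption of genericity on the foliation or of positivity on the Levi form of the potential. See Theorem \ref{dim3}, Corollary \ref{nonkahler} and Theorem \ref{julia}.

\begin{theorema}
Let $\F$ be a foliation by curves of degree $d\geq 2$ on $\PP^3$. Then every closed transversal of $\F$ is homologous to zero. If $\F$ is induced by a homogeneous vector field $V$ vanishing only at the origin, then every potential $\rho$ has a degenerate critical point along some integral curve of $V$. In particular, $(V,\rho)$ never has property $P_B$.
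\end{theorema}

\begin{theoremb}
Let $n\geq 4$ and $d\geq 2$. Suppose that a pair $(V,\rho)$ of degree $d$ on $\CC^{n+1}$ has property $P_B$, and let $B\subseteq\PP^n$ be its critical set.
\begin{enumerate}
\item Some connected component of $B$ has $h^{1,0}=0$ and $h^{0,1}\geq\binom{n+d-1}{n}$. It is neither bimeromorphic to a K\"ahler manifold nor astheno-K\"ahler.
\item If an open set $\Omega\supseteq B$ retracts onto $B$, for instance as a disc bundle, then $\PP^n\setminus\Omega$ has topological dimension at least $n$. In particular, it is not an invariant set which is transversely a Cantor set.
\end{enumerate}
\end{theoremb}

For $n\geq 4$ this falls short of a complete answer. Theorem B excludes the picture found in the plane, but we do not know whether property $P_B$ itself can hold. Also, our results concern the mechanism. They do not exclude that a foliation on $\PP^3$ is structurally stable for a different reason.

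\section{Foliations, transversals and potentials}\label{sec2}

Here we fix the notation and describe the structures that a closed transversal inherits from a foliation.

\subsection{Foliations and homogeneous coordinates}

A \emph{foliation by curves} $\F$ on a complex manifold $X$ is given by a line bundle $T_\F$ and a morphism $T_\F\to TX$ whose zero locus $\Sing(\F)$ has codimension at least two. We write $K_\F=T_\F^\vee$. Outside $\Sing(\F)$ the quotient $N_\F=TX/T_\F$ is a vector bundle. Differentiation along the leaves defines a $\CC$-linear map $d_\F:\OO_X\to K_\F$.

Let $\pi:\CC^{n+1}\setminus\{0\}\to\PP^n$ be the projection, $R=\sum z_j\partial/\partial z_j$ the radial vector field and $h$ the hyperplane class. We denote by $S_k$ the space of homogeneous polynomials of degree $k$, so that $S_k=0$ for $k<0$. A section of $\OO_{\PP^n}(k)$ over an open set $U$, holomorphic or not, is the same as a function $f$ on $\pi^{-1}(U)$ with $f(\lambda z)=\lambda^kf(z)$.

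A foliation on $\PP^n$ has \emph{degree} $d$ if $K_\F\simeq\OO_{\PP^n}(d-1)$. By the Euler sequence it is induced by a vector field $V=\sum V_j\partial/\partial z_j$ with $V_j\in S_d$. Its singular points are the points $\pi(z)$ such that $V(z)$ is a multiple of $z$.

\subsection{Closed transversals}

\begin{definition}
A \emph{closed transversal} of $\F$ is a compact $C^1$ submanifold without boundary $B\subseteq X\setminus\Sing(\F)$ such that $T_bX=T_bB\oplus (T_\F)_b$ for every $b\in B$. It need not be connected.
\end{definition}

Let $i:B\to X$ be the inclusion. If $\mathcal{E}$ is a sheaf on $X$, then $H^0(B,i^{-1}\mathcal{E})$ is the space of germs along $B$ of sections of $\mathcal{E}$, because $B$ is compact.

\begin{lemma}\label{structure}
A closed transversal $B$ has a natural structure of complex manifold of dimension $\dim X-1$, with the following properties.
\begin{enumerate}
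\item There is an isomorphism of topological complex vector bundles $TB\simeq N_\F|_B$.
\item There is an exact sequence of sheaves of vector spaces
\begin{equation}\label{sequence}
0\longrightarrow\OO_B\longrightarrow i^{-1}\OO_X\xrightarrow{\ d_\F\ } i^{-1}K_\F\longrightarrow 0.
\end{equation}
\item For every $r\geq 1$ there is an injective morphism of sheaves $\Omega^r_B\to i^{-1}\Omega^r_X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Around $b\in B$ take holomorphic coordinates $(t,y)$, with $t\in\CC$, in which $\F$ is generated by $\partial/\partial t$. By transversality $y|_B$ is a $C^1$ chart of $B$ near $b$. For another such system $(t',y')$ we have $y'=g(y)$ near $b$, where $g$ is a germ of biholomorphism. So these charts form a holomorphic atlas. The Jacobian matrices of the maps $g$ are transition functions for both $TB$ and $N_\F|_B$, which gives (1).

In these coordinates $d_\F f=(\partial f/\partial t)\,dt$. This map is surjective on germs. Its kernel consists of the holomorphic germs depending only on $y$, and restriction identifies these with $\OO_{B,b}$. This proves (2). For (3), write a germ of holomorphic form on $B$ in the chart $y|_B$ and pull it back by $y$. The result does not depend on the coordinates, and it vanishes only if the original germ does.
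\end{proof}

We always give $B$ its complex orientation. If $X=\PP^n$, we define its \emph{degree} as
\[
\deg B=\int_B h^{n-1}\in\ZZ .
\]
Thus $B$ is homologous to zero if and only if $\deg B=0$.

\begin{remark}
The inclusion $i$ is in general not holomorphic, and the degree can be negative.
\end{remark}

\begin{lemma}\label{euler}
If $B$ is a closed transversal of a foliation of degree $d$ on $\PP^n$, then its topological Euler characteristic is
\[
e(B)=\deg B\cdot\sum_{j=0}^{n-1}\binom{n+1}{j}(d-1)^{n-1-j}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{structure}, the total Chern class of $B$ is the restriction of $(1+h)^{n+1}/(1-(d-1)h)$. Now take the term of degree $n-1$.
\end{proof}

\subsection{Potentials and critical sets}

Whenever we speak of a pair $(V,\rho)$, we assume as in \cite{G} that $V$ has no zeros outside the origin. Let $t$ be the complex time of $V$. The derivatives of a potential $\rho$ along the integral curves are
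\[
\rho_t=V\rho,\qquad \rho_{tt}=VV\rho,\qquad \rho_{t\bar t}=\overline{V}V\rho .
\]

\begin{definition}
The \emph{critical set} of $(V,\rho)$ is $\pi(\{\rho_t=0\})$. A zero of $\rho_t$ is \emph{non-degenerate} if $|\rho_{t\bar t}|\neq|\rho_{tt}|$ at that point. The pair has \emph{property $P_B$} if $\rho_{t\bar t}>|\rho_{tt}|$ at every zero of $\rho_t$.
\end{definition}

\begin{remark}\label{finite}
If $d\geq 2$, then $\Sing(\F)$ is finite. Indeed, on the cone over $\Sing(\F)$ we have $V=\mu R$, where $\mu$ defines a nowhere vanishing section of the ample line bundle $\OO(d-1)$ on $\Sing(\F)$.
\end{remark}

\begin{proposition}\label{class}
Suppose that all zeros of $\rho_t$ are non-degenerate. Then the critical set $B$ is a closed transversal, and its connected components $B_j$ satisfy
\begin{equation}\label{degrees}
\sum_j\epsilon_j\deg B_j=d-1,
\end{equation}
where $\epsilon_j$ is the sign of $|\rho_{tt}|-|\rho_{t\bar t}|$ over $B_j$. In particular, property $P_B$ implies $\deg B=1-d$.
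\end{proposition}

\begin{proof}
The function $\sigma=V(\log\rho)$ satisfies $\sigma(\lambda z)=\lambda^{d-1}\sigma(z)$. It is therefore a $C^1$ section of $\OO_{\PP^n}(d-1)$, and its zero locus is $B$. By homogeneity $R(\log\rho)=p/2$. If $V(z)=\mu z$, then $\mu\neq 0$ and so $\sigma(z)=\mu p/2\neq0$. Hence $B$ does not meet $\Sing(\F)$.

Let $z(t)$ be an integral curve with $\sigma(z(0))=0$. Then $t$ is a coordinate on the leaf through $\pi(z(0))$, and $\sigma(z(t))$ is the expression of $\sigma$ in a holomorphic frame along this leaf. At $t=0$ we have
\[
\frac{\partial\sigma}{\partial t}=\frac{\rho_{tt}}{\rho},\qquad
\frac{\partial\sigma}{\partial\bar t}=\frac{\rho_{t\bar t}}{\rho},
\]
so the real Jacobian of $\sigma$ along the leaf is $(|\rho_{tt}|^2-|\rho_{t\bar t}|^2)/\rho^2\neq 0$. It follows that $\sigma$ is transverse to the zero section and that $B$ is a closed transversal.

The complex orientations of $B$ and of $T_\F$ together give that of $\PP^n$. The orientation of $B_j$ as a zero locus of $\sigma$ is thus $\epsilon_j$ times its complex orientation. Since the oriented zero locus is Poincar\'e dual to $(d-1)h$, we get \eqref{degrees}.
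\end{proof}

\begin{example}
For $n=2$ and $d\geq 2$, property $P_B$ holds for the Jouanolou vector field and a suitable potential \cite{AD,G}. Lemma \ref{euler} and Proposition \ref{class} give $e(B)=(1-d)(d+2)=2-d(d+1)$, in agreement with the genus found there.
\end{example}

\begin{example}
Let $V=\sum\lambda_jz_j\partial/\partial z_j$, where the $\lambda_j$ are pairwise linearly independent over $\mathbb{R}$ and contain $0$ in their convex hull. For $\rho=\sum|z_j|^2$ we have
\[
\rho_t=\sum\lambda_j|z_j|^2,\qquad \rho_{tt}=\sum\lambda_j^2|z_j|^2,\qquad \rho_{t\bar t}=\sum|\lambda_j|^2|z_j|^2 .
\]
At a zero of $\rho_t$ at least two coordinates are non-zero, so $P_B$ follows from the triangle inequality. The critical set is one of the manifolds of \cite{LV}. This example and the previous one show that Theorem A fails both in degree one and on $\PP^2$.
\end{example}

\section{The neighborhood and the cohomology of a transversal}\label{sec3}

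We now estimate the Hodge numbers of a transversal of non-zero degree. In view of Lemma \ref{structure}, we first need to know the holomorphic objects defined near it.

\subsection{Extension of homogeneous functions}

The next proposition combines two classical ideas. One is the theorem of Fujita and Takeuchi \cite{Fu,T} that a locally pseudoconvex domain over $\PP^n$ is Stein unless it is $\PP^n$. The other is the bound of Andreotti and Frankel \cite{AF} on the homology of a Stein manifold. Nemirovski \cite{N} used the same dichotomy for neighborhoods of real surfaces in $\PP^2$.

We give a proof in homogeneous coordinates. It uses the theorem of Cartan--Thullen and Oka in the following form: \emph{the domain of existence of a holomorphic germ on $\CC^N$, that is, a connected component of the \'etal\'e space of $\OO_{\CC^N}$, is a Stein manifold}, see \cite{O} and \cite[Section 5.4]{H}.

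\begin{proposition}\label{extension}
Let $U\subseteq\PP^n$ be a connected open set such that $H_j(U,\QQ)\to H_j(\PP^n,\QQ)$ is non-zero for some $j>n$. Then $H^0(U,\OO_{\PP^n}(k))=S_k$ for every $k\in\ZZ$.
\end{proposition}

\begin{proof}
Let $f$ be a holomorphic function on the connected set $\pi^{-1}(U)$, homogeneous of degree $k$. Let $D$ be the component of the \'etal\'e space of $\OO_{\CC^{n+1}}$ containing the germs of $f$. It comes with a local biholomorphism $q:D\to\CC^{n+1}$ and with a section $s:\pi^{-1}(U)\to D$ of $q$. By the identity principle, every germ $\varphi\in D$ satisfies $R\varphi=k\varphi$.

Suppose that $D$ contains a germ at the origin. Its Taylor expansion then shows that it is a polynomial $P\in S_k$. The germs of $P$ form a whole component of the \'etal\'e space, so $f=P$.

Suppose now that $0\notin q(D)$. We will reach a contradiction. Let $\lambda\in S^1$ act on the \'etal\'e space by sending a germ $\varphi$ at $z$ to the germ of $w\mapsto\lambda^k\varphi(\lambda^{-1}w)$ at $\lambda z$. The section $s$ is equivariant, so $D$ is invariant. The action on $D$ is smooth, it is by biholomorphisms, and it is free because it lifts the scalar action on $\CC^{n+1}\setminus\{0\}$. Hence $M=D/S^1$ is a manifold. The inclusion of $U$ factors as
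\begin{equation}\label{factor}
U\longrightarrow M\longrightarrow\PP^n,
\end{equation}
where the first map sends $\pi(z)$ to the orbit of $s(z/\|z\|)$ and the second is induced by $\pi\circ q$.

As $D$ is Stein, it has a smooth, positive, strictly plurisubharmonic exhaustion function $\psi$. By averaging we can take it $S^1$-invariant. After a small perturbation in the fine $C^2$ topology of $M$, the induced exhaustion of $M$ is a Morse function, and its lift $\psi$ is still strictly plurisubharmonic.

Consider a critical point of index $\ell$ on $M$ and a point $x\in D$ above it. The Hessian of $\psi$ is negative semidefinite on a real subspace of $T_xD$ of dimension $\ell+1$, the additional direction being that of the orbit. By strict plurisubharmonicity this subspace contains no complex line. Therefore $\ell+1\leq n+1$. So $M$ has the homotopy type of a CW complex of dimension at most $n$, and $H_j(M,\QQ)=0$ for $j>n$. By \eqref{factor} this contradicts the hypothesis.
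\end{proof}

\begin{corollary}\label{germs}
Let $n\geq 3$ and let $B\subseteq\PP^n$ be a connected closed transversal with $\deg B\neq 0$. Then $H^0(B,i^{-1}\OO_{\PP^n}(k))=S_k$ for all $k$, and $H^0(B,i^{-1}\Omega^r_{\PP^n})=0$ for all $r\geq 1$.
\end{corollary}

\begin{proof}
Since $2n-2>n$, Proposition \ref{extension} applies to every connected neighborhood $U$ of $B$. This gives the first assertion. The pullback by $\pi$ of a holomorphic $r$-form on $U$ can be written as $\sum a_I\,dz_I$, where the $a_I$ are homogeneous of degree $-r$. These coefficients belong to $S_{-r}=0$.
\end{proof}

\subsection{Hodge numbers}

As usual we write $h^{r,s}(B)=\dim H^s(B,\Omega_B^r)$.

\begin{theorem}\label{hodge}
Let $\F$ be a foliation by curves of degree $d\geq 1$ on $\PP^n$, $n\geq 3$, and let $B$ be a connected closed transversal with $\deg B\neq0$. Then
\[
h^{r,0}(B)=0\quad\text{for all } r\geq 1,\qquad\text{and}\qquad h^{0,1}(B)\geq\binom{n+d-1}{n}.
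\]
\end{theorem}

\begin{proof}
The vanishing follows from Lemma \ref{structure}(3) and Corollary \ref{germs}. By the same corollary, the long exact sequence of \eqref{sequence} contains
\[
S_0\xrightarrow{\ d_\F\ }S_{d-1}\longrightarrow H^1(B,\OO_B).
\]
The first map is zero, because $S_0$ consists of the constants. So the second one is injective.
\end{proof}

Following Jost and Yau \cite{JY}, a complex manifold of dimension $m\geq2$ is \emph{astheno-K\"ahler} if it has a Hermitian metric whose fundamental form $\vartheta$ satisfies $\partial\bar\partial(\vartheta^{m-2})=0$. Every surface is astheno-K\"ahler. For surfaces the next lemma is part of Kodaira's theorem that $h^{0,1}-h^{1,0}\in\{0,1\}$, see \cite[Chapter IV, Section 2]{BHPV}. In higher dimension see \cite{CR}. We include the proof, which is short.

\begin{lemma}\label{astheno}
A compact connected astheno-K\"ahler manifold $B$ with $h^{1,0}(B)=0$ has $h^{0,1}(B)\leq 1$.
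\end{lemma}

\begin{proof}
Let $\Lambda$ be the contraction with $\vartheta$, and consider the operator $L(u)=\Lambda(\sqrt{-1}\,\partial\bar\partial u)$ on smooth complex functions. It is a real elliptic operator with the symbol of a Laplacian, so it has index zero. By the maximum principle its kernel consists of the constants. Hence its cokernel has dimension one. It is enough to prove that the linear map
\[
H^{0,1}_{\bar\partial}(B)\longrightarrow\operatorname{coker}L,\qquad[\beta]\longmapsto[\Lambda(\sqrt{-1}\,\partial\beta)],
\]
is injective.

A class in the kernel has a representative $\beta$ for which the $(1,1)$-form $\alpha=\partial\beta$ is primitive. From $\bar\partial\beta=0$ we get $\partial\bar\partial(\beta\wedge\bar\beta)=-\alpha\wedge\bar\alpha$. Stokes' theorem and the hypothesis on $\vartheta$ then give
\[
\int_B\alpha\wedge\bar\alpha\wedge\vartheta^{m-2}=0 .
\]
By the pointwise Hodge--Riemann relations, the integrand is a negative constant times $|\alpha|^2\vartheta^m$. Thus $\partial\beta=0$. This means that $\bar\beta$ is a holomorphic $1$-form, and so $\beta=0$.
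\end{proof}

\begin{corollary}\label{noastheno}
In the situation of Theorem \ref{hodge}, if $d\geq 2$ then $B$ is not astheno-K\"ahler.
\end{corollary}

\begin{proof}
We have $h^{1,0}(B)=0$ and $h^{0,1}(B)\geq n+1>1$.
\end{proof}

\section{Critical sets and Julia sets}\label{sec4}

It remains to apply these restrictions to the critical set of a potential.

\subsection{Dimension three}

\begin{theorem}\label{dim3}
Let $\F$ be a foliation by curves of degree $d\geq 2$ on $\PP^3$. Then every closed transversal of $\F$ has degree zero. Moreover, for every pair $(V,\rho)$ with $V$ of degree $d$ inducing $\F$, there is a point of $\CC^4\setminus\{0\}$ at which
\[
\rho_t=0\qquad\text{and}\qquad|\rho_{t\bar t}|=|\rho_{tt}| .
\]
\end{theorem}

\begin{proof}
A connected component of a closed transversal is a compact complex surface, so it is astheno-K\"ahler. By Corollary \ref{noastheno} it has degree zero. If all zeros of $\rho_t$ were non-degenerate, then \eqref{degrees} would give $d-1=0$.
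\end{proof}

\begin{remark}
The theorem also rules out the variants of the mechanism in which the potential is allowed to have non-degenerate saddles or maxima along the leaves.
\end{remark}

Under property $P_B$ the critical set is Poincar\'e dual to $-c_1(K_\F)$. Transversals in this particular class can be excluded by a second argument, which applies to other threefolds as well. It uses the following consequence of the Enriques--Kodaira classification \cite[Chapter VI]{BHPV}: \emph{a compact connected complex surface with $\chi(\OO)<0$ is a blow-up of a ruled surface}.

\begin{proposition}\label{threefolds}
Let $\F$ be a foliation by curves on a compact complex threefold $X$. Suppose that $\chi(X,K_\F)>\chi(X,\OO_X)$ and that $c_1(X)+c_1(K_\F)$ does not take the value $2$ on $H_2(X,\ZZ)$. Then no closed transversal is Poincar\'e dual to $-c_1(K_\F)$.
\end{proposition}

\begin{proof}
Put $a=c_1(K_\F)$ and suppose that $B$ is such a transversal. By Lemma \ref{structure}, the Todd class of $B$ is the restriction of $\mathrm{td}(X)(e^a-1)/a$. The Riemann--Roch theorem gives
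\[
\chi(B,\OO_B)=\int_X(1-e^a)\,\mathrm{td}(X)=\chi(X,\OO_X)-\chi(X,K_\F)<0 .
\]
So some component of $B$ is a blow-up of a ruled surface. A general fiber $\gamma$ of the ruling satisfies $c_1(B)\cdot\gamma=2$. As $c_1(B)$ is the restriction of $c_1(X)+a$, this contradicts the hypothesis.
\end{proof}

\begin{example}
The hypotheses hold on $\PP^3$ for $d\geq2$, since $c_1(X)+c_1(K_\F)=(d+2)h$ and $\chi(K_\F)=\binom{d+2}{3}$. This gives a proof that $P_B$ fails which is independent of Section \ref{sec3}. They also hold on every projective threefold with $b_2=1$, as soon as the degree of $K_\F$ is large enough.
\end{example}

\subsection{Higher dimensions}

\begin{corollary}\label{nonkahler}
Let $n\geq 3$ and $d\geq 2$, and suppose that $(V,\rho)$ has property $P_B$. Then some component of the critical set has $h^{1,0}=0$ and $h^{0,1}\geq\binom{n+d-1}{n}$. This component is neither bimeromorphic to a compact K\"ahler manifold nor astheno-K\"ahler.
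\end{corollary}

\begin{proof}
By Proposition \ref{class} some component has negative degree, so Theorem \ref{hodge} and Corollary \ref{noastheno} apply to it. The numbers $h^{1,0}$ and $h^{0,1}$ are bimeromorphic invariants, and they are equal on a compact K\"ahler manifold.
\end{proof}

We now turn to the complement of the basin of the critical set. Here dimension means covering dimension.

\begin{theorem}\label{julia}
Let $n\geq 2$ and $d\geq 2$, and suppose that $(V,\rho)$ has property $P_B$, with critical set $B$. Let $\Omega\supseteq B$ be an open set admitting a continuous retraction onto $B$, and let $J=\PP^n\setminus\Omega$. Then the \v{C}ech cohomology group $\check H^k(J,\QQ)$ is non-zero for some even $k\geq n$. In particular $\dim J\geq n$. If $n\geq 3$ and $J$ is invariant by $\F$, then $J$ is not transversely totally disconnected.
\end{theorem}

\begin{proof}
By Proposition \ref{class} and Lemma \ref{euler} we have $e(B)<0$. Hence $H_j(B,\QQ)\neq0$ for some odd $j$. Since $B$ is oriented of real dimension $2n-2$, Poincar\'e duality lets us assume that $j\leq n-1$. The retraction shows that $H_j(\Omega,\QQ)\neq 0$, while $H_j(\PP^n,\QQ)=0$. The exact sequence of the pair $(\PP^n,\Omega)$ and Alexander--Lefschetz duality now give
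\[
\check H^{2n-j-1}(J,\QQ)\simeq H_{j+1}(\PP^n,\Omega;\QQ)\neq0 .
\]
The number $k=2n-j-1$ is even and at least $n$. The \v{C}ech cohomology of a compact metric space vanishes above its dimension, so $\dim J\geq n$.

Suppose that $J$ is invariant and transversely totally disconnected. In a closed flow box, $J$ is the product of a disc and a compact totally disconnected set, and so it has dimension at most $2$. By Remark \ref{finite}, $J$ is the union of countably many such compact pieces and a finite set. The countable sum theorem gives $\dim J\leq 2$, and hence $n\leq 2$.
\end{proof}

Corollary \ref{nonkahler} and Theorem \ref{julia} prove Theorem B. Finally, we record what remains open for the most natural candidates.

\begin{example}
Let $n\geq3$, $d\geq 2$, and consider the Jouanolou vector field $V=\sum_j z_{j+1}^d\,\partial/\partial z_j$, with indices modulo $n+1$. At the singular point $[1:\dots:1]$ the induced foliation has eigenvalues $d\zeta^k-1$ for $1\leq k\leq n$, where $\zeta=e^{2\pi\sqrt{-1}/(n+1)}$. Near this point the real vector field in property $P_S$ is the real part of a multiple, by a function, of a holomorphic generator of $\F$. So $P_S$ requires a number $c\in\CC$ with
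\[
\operatorname{Re}\big(c\,(d\zeta^k-1)\big)>0\qquad\text{for }1\leq k\leq n .
\]
The set of eigenvalues is invariant under conjugation, so we can replace $c$ by $c+\bar c$ and assume that it is real. Their sum is $-d-n$, and so $c<0$. The condition becomes $d\cos(2\pi/(n+1))<1$, which holds only if $n=3$, or if $n=4$ and $d\leq 3$. Theorem \ref{dim3} excludes $n=3$. Thus the only Jouanolou foliations with $n\geq 3$ and $d\geq 2$ which could have both properties $P_B$ and $P_S$ are those of degrees $2$ and $3$ on $\PP^4$. We leave these two cases open.
\end{example}

\begin{thebibliography}{99}

\bibitem{AD}
A.~Alvarez and B.~Deroin.
\newblock Stabilit\'e structurelle du feuilletage de Jouanolou de degr\'e 2.
\newblock {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 141, 2025.

\bibitem{AF}
A.~Andreotti and T.~Frankel.
\newblock The Lefschetz theorem on hyperplane sections.
\newblock {\em Ann. of Math. (2)}, 69:713--717, 1959.

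\bibitem{BHPV}
W.~Barth, K.~Hulek, C.~Peters, and A.~Van de Ven.
\newblock {\em Compact complex surfaces}.
\newblock Springer-Verlag, Berlin, second edition, 2004.

\bibitem{CR}
I.~Chiose and R.~R\u{a}sdeaconu.
\newblock Remarks on astheno-K\"ahler manifolds, Bott--Chern and Aeppli cohomology groups.
\newblock {\em Ann. Global Anal. Geom.}, 63, 2023.

\bibitem{DG}
J.-P. Demailly and H.~Gaussier.
\newblock Algebraic embeddings of smooth almost complex structures.
\newblock {\em J. Eur. Math. Soc.}, 19:3391--3419, 2017.

\bibitem{Fu}
R.~Fujita.
\newblock Domaines sans point critique int\'erieur sur l'espace projectif complexe.
\newblock {\em J. Math. Soc. Japan}, 15:443--473, 1963.

\bibitem{G}
S.~Gehlawat.
\newblock Structural stability of the Jouanolou foliations in every degree.
\newblock Preprint, arXiv:2609.35597, 2026.

\bibitem{H}
L.~H\"ormander.
\newblock {\em An introduction to complex analysis in several variables}.
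\newblock North-Holland, Amsterdam, third edition, 1990.

\bibitem{JY}
J.~Jost and S.-T. Yau.
\newblock A nonlinear elliptic system for maps from Hermitian to Riemannian manifolds and rigidity theorems in Hermitian geometry.
\newblock {\em Acta Math.}, 170:221--254, 1993.

\bibitem{LV}
S.~L\'opez de Medrano and A.~Verjovsky.
\newblock A new family of complex, compact, non-symplectic manifolds.
\newblock {\em Bol. Soc. Brasil. Mat. (N.S.)}, 28:253--269, 1997.

\bibitem{LR}
F.~Loray and J.~C. Rebelo.
\newblock Minimal, rigid foliations by curves on $\CC\PP^n$.
\newblock {\em J. Eur. Math. Soc.}, 5:147--201, 2003.

\bibitem{N}
S.~Yu. Nemirovski.
\newblock Complex analysis and differential topology on complex surfaces.
\newblock {\em Russian Math. Surveys}, 54:729--752, 1999.

\bibitem{O}
K.~Oka.
\newblock Sur les fonctions analytiques de plusieurs variables. IX. Domaines finis sans point critique int\'erieur.
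\newblock {\em Jap. J. Math.}, 23:97--155, 1953.

\bibitem{T}
A.~Takeuchi.
\newblock Domaines pseudoconvexes infinis et la m\'etrique riemannienne dans un espace projectif.
\newblock {\em J. Math. Soc. Japan}, 16:159--181, 1964.

\end{thebibliography}

\end{document}
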